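\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[round]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proofsketch}{\paragraph{Proof sketch}}{\hfill$\blacksquare$\medskip}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\es}{\varepsilon_\star}
\newcommand{\one}[1]{\mathbb{I}\{#1\}}
\newcommand{\ceq}{\coloneqq}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\alg}{\texttt{MSP}}
\newcommand{\htheta}{\widehat\theta}
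\newcommand{\tb}{\widetilde b}
\DeclareMathOperator*{\argmax}{argmax}

\title{The Minimax Regret of Pay-as-Bid Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bidder takes part in $T$ successive pay-as-bid auctions for identical units.
In each auction the bidder submits $M$ non-increasing bids, pays those that win, and is told only the number of units won.
The best known bounds on the regret against the best fixed bid vector are $\widetilde O(MT^{2/3})$ and $\Omega\bigl(M\sqrt T+(MT)^{2/3}\bigr)$.
We prove that neither is tight in general: up to logarithmic factors, the minimax regret is $MT^{3/5}+(MT)^{2/3}$ for all $M$ and $T$.
The upper bound holds for adversarial competing bids, and the lower bound holds already for i.i.d.\ competing bids with Lipschitz distributions.
Both rest on a continuous trade-off between reward and information that was identified in online market making.
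A small step in the bid curve costs utility in proportion to its size, and in return it compares two prices through a rare event, hence with little noise.
Such steps are needed even when the optimal curve is flat: a bidder who uses one price per auction suffers regret of order $MT^{2/3}$.
\end{abstract}

\noindent\textbf{Keywords:} Regret minimization, online learning, multi-unit auctions, pay-as-bid auctions, bandit feedback.

\section{Introduction}
Government debt and electricity are sold in large numbers of identical units, through auctions that are repeated every week or every day.
One of the two standard formats is the \emph{pay-as-bid} (or \emph{discriminatory}) auction, which extends the first-price auction to many units.
Each participant submits a \emph{bid curve}, listing a price for the first unit, a weakly lower price for the second, and so on.
The highest prices win, and each winning price is paid as stated.
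A participant who bids their true values earns nothing, so bids must be shaded, by amounts that depend on the competition.
When the auctioneer discloses only how many units the participant obtained, these amounts must be learned from the allocations alone.

For one unit, the cost of learning over $T$ auctions is of order $T^{2/3}$.
In the markets above, however, the number $M$ of units demanded can be comparable to $T$ or much larger, so the dependence on $M$ matters as much as the dependence on $T$.
A large $M$ has two opposite effects.
There are exponentially many curves to choose from, but each curve tests many prices at once.
This paper determines the balance between the two.

\subsection{Related works}

\paragraph{Learning to bid in multi-unit auctions.}
Our model is the bandit model of \citet{galgana2025}.
They prove an upper bound of $O(MT^{2/3}\sqrt{\log T})$ and a lower bound of $\Omega\bigl(\max\{M\sqrt T,(MT)^{2/3}\}\bigr)$, which leaves a gap of order $\min\{M^{1/3},T^{1/6}\}$.
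To our knowledge, these have remained the best bounds.
\citet{potfer2025} point out that the $(MT)^{2/3}$ lower bound concerns discretized bids, and give an $\Omega(T^{2/3})$ bound for unrestricted ones.
\citet{golrezaei2026} extend the model to budgets and more general utilities.
The uniform-price format has a different payment rule and richer feedback, since the clearing price may reveal a competing bid.
It is studied by \citet{branzei2023}, \citet{potfer2024}, and \citet{potfer2025}.
The last of these works proves a $T^{2/3}$ lower bound on an instance where two consecutive bids should coincide and separating them has a linear cost.
Our hard instance has this property at every pair of consecutive units.

\paragraph{Online market making.}
The idea behind this paper comes from \citet{cesa2025market}.
Their learner posts a bid and an ask, and sees which of the three resulting intervals contains a trader's valuation.
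They observe that a perturbation of size $\e$ yields information of order $\e^2$ when the quotes are far apart, but of order $\e$ when the quotes are close, because the middle outcome is then rare.
Close quotes are costly, so the learner faces a continuum of trade-offs between reward and information.
Their lower bound places tent-shaped perturbations on a utility plateau and charges the informative actions to the regret on the unperturbed instance.
We use both the observation and this proof template.
In market making the trade-off leaves the rate at $T^{2/3}$.
In our problem it is present between every two consecutive bids, and it changes the rate.

\paragraph{Single-unit problems.}
Rates of order $T^{2/3}$ under binary feedback go back to the work of \citet{kleinberg2003} on posted prices.
For first-price auctions, see \citet{balseiro2019} and \citet{cesa2024transparency}.

\paragraph{Algorithmic techniques.}
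Our algorithm combines new features and estimators with known tools.
Regularized learning over a polytope of marginals is standard in combinatorial bandits \citep{audibert2014} and is also used by \citet{galgana2025}.
Stabilizing the entropy with a small log-barrier is due to \citet{bubeck2018}.
Writing a reward as a sum of increments across scales is a form of chaining, which \citet{cesa2017chaining} applied to partial feedback.
In a stochastic problem with two-dimensional distribution functions, \citet{castiglioni2026} also estimate differences between nearby actions and leave only the comparison of distant actions to a bandit algorithm.

\subsection{Our contributions}
We determine the minimax regret jointly in $M$ and $T$, up to logarithmic factors.
The rate is the same for adversarial competing bids (adv) and for i.i.d.\ ones with Lipschitz distribution functions (iid+lip).
Table~\ref{tab:results} compares it with earlier bounds.

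\begin{table}[h]
\centering
\begin{tabular}{l|cc}
\toprule
 & Upper bound & Lower bound\\
\midrule
\citet{galgana2025} & $MT^{2/3}$ & $MT^{1/2}+(MT)^{2/3}$\\
This paper & $MT^{3/5}+(MT)^{2/3}$ & $MT^{3/5}+(MT)^{2/3}$\\
\bottomrule
\end{tabular}
\caption{Regret in repeated pay-as-bid auctions when only the allocation is observed. Logarithmic factors are omitted from the upper bounds.}
\label{tab:results}
\end{table}

\begin{enumerate}[noitemsep]
\item We give an algorithm, \alg{}, with regret $\widetilde O\bigl(MT^{3/5}+(MT)^{2/3}\bigr)$ under (adv) (Theorem~\ref{t:upper}). Up to logarithms, this improves the previous guarantee by a factor of $\min\{M^{1/3},T^{1/15}\}$.
\item We prove a matching lower bound under (iid+lip), for every $M$ and $T$ and for unrestricted bids (Theorem~\ref{t:lower}). One construction yields both terms. The term $MT^{3/5}$ is new, and it dominates as soon as $M\ge T^{1/5}$.
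\item We show that a bidder who submits one price and one quantity per auction has regret $\Omega(MT^{2/3})$, even against the best bid of that same form (Theorem~\ref{t:single}).
\end{enumerate}

Thus the regret \emph{per unit} falls like $M^{-1/3}T^{2/3}$ until $M$ reaches $T^{1/5}$, and then stays at $T^{3/5}$ however large $M$ becomes.
For example, when $M=\sqrt T$ the earlier bounds were $T$ and $T^{7/6}$, and the true rate is $T^{11/10}$.

\section{Setting}\label{s:setting}
The bidder has known marginal valuations $1\ge v_1\ge\dots\ge v_M\ge0$ and chooses curves from
$\cB\ceq\{b\in[0,1]^M: b_1\ge\dots\ge b_M\}$.
The competition in round $t$ is summarized by \emph{thresholds} $0\le H_{t,1}\le\dots\le H_{t,M}\le1$.
If $\overline M\ge M$ units are on sale, $H_{t,m}$ is the $m$-th smallest among the $\overline M$ highest competing bids.
The $m$-th unit is won when $b_m\ge H_{t,m}$,\footnote{The tie-breaking rule plays no role. The upper bound uses only that the indicator of winning is non-decreasing in the price and non-increasing in the index of the unit. In the lower bounds, ties have probability zero.}
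so the utility of $b$ is
\[
U_t(b)\ceq\sum_{m=1}^M(v_m-b_m)\,\one{b_m\ge H_{t,m}}\;.
\]
Bids decrease and thresholds increase, so the units won form an initial segment of $[M]\ceq\{1,\dots,M\}$.
Bidding protocol~\ref{a:protocol} describes the interaction, and Appendix~\ref{s:notation} lists our notation.

{\SetAlgorithmName{Bidding protocol}{}{}
\begin{algorithm}[h]
\For{time $t=1,\dots,T$}{
The thresholds $H_t$ are generated and kept hidden\;
Bidder submits a curve $B_t\in\cB$\;
Bidder wins $X_t\ceq\sum_{m=1}^M\one{B_{t,m}\ge H_{t,m}}$ units and gains $U_t(B_t)$\;
Bidder observes $X_t$\;
}
\caption{Repeated pay-as-bid auctions}\label{a:protocol}
\end{algorithm}}

The regret of a (possibly randomized) algorithm is
\[
R_T\ceq\sup_{b\in\cB}\E\Bigl[\sum_{t=1}^TU_t(b)\Bigr]-\E\Bigl[\sum_{t=1}^TU_t(B_t)\Bigr]\;.
\]
We consider the following assumptions on the thresholds.
\begin{itemize}[noitemsep,leftmargin=3.5em]
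\item[(adv)] $H_t$ may depend arbitrarily on the past. Given the past, it is independent of the bidder's random choices in round $t$.
\item[(iid)] The vectors $H_1,H_2,\dots$ are i.i.d.\ and independent of the bidder's randomization.
\item[(lip)] Given the past, each $H_{t,m}$ has an $L$-Lipschitz cumulative distribution function.
\end{itemize}
Throughout the paper we write
\begin{equation}\label{e:es}
\es\ceq\max\bigl\{T^{-2/5},(MT)^{-1/3}\bigr\}\;,
\qquad\text{so that}\qquad
MT\es=\max\bigl\{MT^{3/5},(MT)^{2/3}\bigr\}\;.
\end{equation}

\section{\texorpdfstring{$MT^{3/5}+(MT)^{2/3}$}{MT 3/5 + (MT) 2/3} Upper Bound (adv)}\label{s:upper}

On a price grid of step $\e$, estimating each unit's utility separately amounts to a bandit problem with $1/\e$ arms, and this leads to regret $MT^{2/3}$.
We first explain informally, for flat curves, how to reduce the effective number of arms.

To compare the prices $p$ and $p+w$, pick a random unit $m$.
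Bid $p+w$ before it, bid $p$ after it, and toss a coin to choose between the two prices at $m$.
The coin does not affect whether unit $m+1$ is won.
Its effect on winning unit $m$ can therefore be read off the event $\{X_t=m\}$.
This event plays the role of the rare middle outcome in market making: averaged over units and prices, its frequency is $O(w+1/M)$.

Such a probe costs at most $w$ per unit, so we can afford it in a fraction $\e/w$ of the rounds.
The $1/w$ comparisons at scale $w$ then have total second moment of order $(w+1/M)/\e$.
We probe at all dyadic scales up to $\sqrt\e$, and use bandit feedback to compare the $1/\sqrt\e$ coarsest prices.
The effective number of arms becomes
\begin{equation}\label{e:N}
N\ceq\frac1{\sqrt\e}+\frac1{M\e}\;,
\end{equation}
and the per-unit regret $\e T+\sqrt{NT}$ is smallest when $\e$ is of order $\es$.

General curves raise two difficulties.
First, monotonicity leaves room for only one probing step in each flat stretch.
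We can thus estimate averages over a stretch accurately, but not the contributions of single units.
Second, $\{X_t=m\}$ need not be rare if the curve drops sharply after $m$.
The following representation of a curve addresses both.

\paragraph{Segments and features.}
We assume that $M$ is a power of two.
Otherwise we append dummy units of value zero that are never won, which at most doubles $M$.
Let $J$ be the smallest positive integer with $4^{-J}\le\es$, and set
\[
\e\ceq4^{-J}\;,\qquad
w_j\ceq2^j\e\;,\qquad
\cG_j\ceq\{w_j,2w_j,\dots,1\}\quad(0\le j\le J)\;,\qquad
\ell\ceq2\log_2M+2J+2\;.
\]
Let $\up pj$ be the smallest element of $\cG_j$ that is at least $p$.
Let $\cB_0\ceq\cB\cap\cG_0^M$, and put $b_{M+1}\ceq0$ for every curve $b$.
A \emph{dyadic interval} is a subset of $[M]$ of the form $\{(i-1)k+1,\dots,ik\}$, with $k$ a power of two.

Fix $b\in\cB_0$ and a level $j\in\{0,\dots,J\}$.
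A \emph{$j$-band} is a maximal interval of units on which $\up{b_m}j$ is constant, and this constant is its \emph{price}.
A \emph{$j$-segment} is a maximal dyadic interval contained in a $j$-band.
To a $j$-segment $I=\{m_0,\dots,m_1\}$ with price $p$ we attach the \emph{feature} $f=(j,I,p,D)$, where
\[
D\ceq\min\bigl\{2^{i}: i\in\mathbb Z,\ 2^{i}\ge\max\{w_j,\;p-b_{m_1+1}\}\bigr\}
\]
records the drop after the segment.
Let $\Phi(b)$ be the set of features of $b$ over all levels, and let $\cF\ceq\bigcup_{b\in\cB_0}\Phi(b)$.
Let $\phi(b)\in\{0,1\}^{\cF}$ be the indicator vector of $\Phi(b)$, and let $\cQ$ be the convex hull of these vectors.
With $\eta\ceq1/\sqrt{NT}$, our regularizer on $\cQ$ is
\begin{equation}\label{e:psi}
\psi(q)\ceq\sum_{f\in\cF}\Bigl(\frac{a_f}\eta\,q_f\ln q_f-\lambda_f\ln q_f\Bigr)\;,
\qquad
a_f\ceq\frac{|I|}M+D\;,
\qquad
\lambda_f\ceq32\,\ell\,2^j\,\frac{|I|}M\;.
\end{equation}
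The term $D$ in $a_f$ slows down learning on segments that are followed by a large drop.
It costs little, because the drops of a curve add up to at most $1$.

\paragraph{Probing a curve.}
For $j<J$, the \emph{$j$-probe} of $b$ is a random curve $\tb$, built independently on each $j$-band $C$.
Let $p$ be the price of $C$, let $p'\ceq\up p{j+1}$, and let $n_C$ be the number of segments of $C$.
Draw uniformly a segment of $C$, then a \emph{pivot} $m$ in that segment, and a sign $\sigma_C\in\{-1,+1\}$.
For $i\in C$, set
\[
\tb_i\ceq
\begin{cases}
p'&\text{if $i<m$, or if $i=m$ and $\sigma_C=-1$}\;,\\
p&\text{if $i>m$, or if $i=m$ and $\sigma_C=+1$}\;.
\end{cases}
\]
In each round the algorithm draws a \emph{mode}.
Mode $j\in\{0,\dots,J-1\}$ has probability $\rho_j\ceq2^{-j-2}$ and uses the $j$-probe.
Mode $*$ has the remaining probability $\rho_*\ge1/2$ and uses $\tb\ceq b$.

\paragraph{Estimating the features.}
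Let $X$ be the observed allocation.
For a probed band $C$ with price $p$ and pivot $m$, define
\[
S_C\ceq(v_m-\tb_m)^+\,\one{X\ge m}-(v_m-p)^+\,\one{X\ge m+1}\;.
\]
For $f=(j,I,p,D)\in\Phi(b)$ with $j<J$ and $I$ contained in the band $C$, let
\begin{equation}\label{e:Zfine}
Z_f\ceq\frac{2n_C|I|}{\rho_jM}\;\sigma_CS_C\;\one{\text{the mode is $j$ and the pivot of $C$ lies in $I$}}\;.
\end{equation}
We cannot afford to play the coarsest rounding of $b$ often.
We instead estimate its utility from that of $b$, by subtracting the estimated increments.
For $f=(J,I,p,D)\in\Phi(b)$, let
\begin{equation}\label{e:Zcoarse}
Z_f\ceq\frac{\one{\text{the mode is }*}}{\rho_*M}\sum_{m\in I}(v_m-b_m)^+\one{X\ge m}
\;-\!\!\sum_{\substack{f'=(j',I',p',D')\in\Phi(b)\\ j'<J,\ I'\subseteq I}}\!\!Z_{f'}\;.
\end{equation}

\begin{algorithm}[h]
\For{time $t=1,\dots,T$}{
Compute $q_t\ceq\argmax_{q\in\cQ}\bigl\{\sum_{s<t}\langle\htheta_s,q\rangle-\psi(q)\bigr\}$\;
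Draw $b_t\in\cB_0$ from a distribution under which $\phi(b_t)$ has mean $q_t$\;
Draw a mode independently, and build the corresponding curve $\tb_t$ from $b_t$\;
Submit $B_{t,m}\ceq\min\{\tb_{t,m},v_m\}$ for all $m$, and observe $X_t$\;
Using \eqref{e:Zfine}--\eqref{e:Zcoarse}, set $\htheta_{t,f}\ceq Z_f/q_{t,f}$ for $f\in\Phi(b_t)$, and $\htheta_{t,f}\ceq0$ for all other $f$\;
}
\caption{\alg{} (Multi-Scale Probing)}\label{a:msp}
\end{algorithm}

\begin{theorem}\label{t:upper}
There is an absolute constant $c$ such that, for all $M,T\ge1$, all valuations, and all thresholds satisfying (adv), the regret of \alg{} is at most
\[
R_T\le c\,\bigl(MT^{3/5}+(MT)^{2/3}\bigr)\ln^5(2MT)\;.
\]
\end{theorem}

\begin{proofsketch}
Telescoping over the levels writes the per-unit utility of a curve as a linear function $\langle\theta_t,\phi(b)\rangle$, and $\htheta_t$ is an unbiased estimate of $\theta_t$.
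Rounding and probing cost $\widetilde O(\e)$ per round.
The weights $a_f$ sum to $\widetilde O(1)$ along any curve, so the entropy in $\psi$ contributes $\widetilde O(1/\eta)$.
The log-barrier keeps the updates stable at a total cost of $\widetilde O(1/\e)$.
The main step is to bound the second moments of the $Z_f$, divided by $a_f$ and summed over all features.
Each second moment is controlled by differences of winning indicators along the unit axis and the price axis.
These differences telescope, and the sum is $\widetilde O(N)$ for every realization of the thresholds.
The per-unit regret is therefore $\widetilde O(\e T+1/\e+1/\eta+\eta NT)=\widetilde O(T\es)$.
Appendix~\ref{s:proof-upper} contains the complete proof.
\end{proofsketch}

Appendix~\ref{s:proof-upper} also proves two complements.
Each round of \alg{} reduces to a convex program of size polynomial in $M$ and $T$ (Proposition~\ref{p:efficient}).
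Under (lip), the same rate holds when the valuations change adversarially and are revealed only for the units won (Proposition~\ref{p:unknown}).

\section{\texorpdfstring{$MT^{3/5}+(MT)^{2/3}$}{MT 3/5 + (MT) 2/3} Lower Bound (iid+lip)}\label{s:lower}

We now show that no other use of steps does substantially better.
The usual single-unit construction makes the utility constant on an interval of prices and hides a small spike in it.
If every unit has this same plateau, then a sloped curve is free and inspects many candidate spikes at once.
To obtain a hard instance for large $M$, we must make slopes expensive.

We do so by tilting the plateau in a different way for each unit.
Early units prefer low prices, late units prefer high prices, and the tilts sum to zero.
All flat curves in a window of prices are then optimal.
Since curves cannot increase, every step moves against these preferences and has a cost linear in its size.
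Steps near the first or last unit are cheap, so we let the spike fade out near those units at a matching rate.

\begin{theorem}\label{t:lower}
Let $M,T\ge1$ and $v_1=\dots=v_M=1$.
For each (possibly randomized) algorithm there is an i.i.d.\ sequence of thresholds, satisfying (lip) with $L=3$, on which
\[
R_T\ge\frac{MT^{3/5}+(MT)^{2/3}}{12288}\;.
\]
\end{theorem}

\begin{proofsketch}
Split the window into $K$ cells of width $w=\Theta(1/K)$.
The $k$-th instance adds to the distribution functions a tent of height at most $h$, supported on the $k$-th cell.
A bidder who cannot identify $k$ loses $\Omega(h)$ per unit and per round.

Consider a step of size $\delta$ after unit $m$.
The event $\{X_t=m\}$ has probability at least of order $\delta+1/M$, and a tent changes this probability by about $h\min\{1,\delta/w\}$.
The step thus yields information of order at most $h^2\min\{1,\delta/w\}^2/(\delta+1/M)$, at a per-unit cost of order $\delta$.
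Over the whole continuum of step sizes, the ratio of information to cost is largest at $\delta=w$.
Summing over steps, rounds, and instances bounds the average Kullback--Leibler divergence from the base instance by
\[
O\Bigl(h^2wT+\frac{h^2R^0}{Mw+1}\Bigr)\;,
\]
where $R^0$ is the regret on the base instance.
Choose $h$ to be a small multiple of $\es$, and $w=\Theta\bigl(1/(T\es^2)\bigr)$.
The first term is then a small constant, and so is the second unless $R^0=\Omega(MT\es)$.
In either case some instance has regret $\Omega(MT\es)$.
The details are in Appendix~\ref{s:proof-lower}.
\end{proofsketch}

The two terms of the rate correspond to the two summands of $w+1/M$.
When $M\le T^{1/5}$, the indivisibility of units limits how rare the event $\{X_t=m\}$ can be made.
When $M\ge T^{1/5}$, the size of the step does.
In this second regime the hardest tents have height of order $T^{-2/5}$ and width of order $T^{-1/5}$, so they are much wider than they are tall.

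\section{\texorpdfstring{$MT^{2/3}$}{MT 2/3} Regret without Steps}\label{s:single}

A \emph{single-price bid} $(p,\kappa)$ offers the price $p$ for the first $\kappa$ units and does not bid on the others.
\citet{galgana2025} observe in simulations that winning bids converge to nearly the same value, and suggest that this simpler interface is adequate for pay-as-bid auctions.
The next result shows that it can slow down learning by a polynomial factor.

\begin{theorem}\label{t:single}
Let $M,T\ge1$ and $v_1=\dots=v_M=1$.
For each algorithm that uses only single-price bids there is an i.i.d.\ sequence of thresholds, satisfying (lip) with $L=3$, on which its regret against the best single-price bid is at least $MT^{2/3}/6144$.
Conversely, for any valuations, single-price bids suffice to achieve regret $O(MT^{2/3})$ against this benchmark under (adv).
\end{theorem}

\begin{proofsketch}
The feedback of $(p,\kappa)$ can be computed from that of the flat curve at $p$.
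Only the term $h^2wT$ therefore remains in the information bound of Section~\ref{s:lower}, and we may take both $h$ and $w$ of order $T^{-1/3}$.
The converse is the usual discretization argument.
See Appendix~\ref{s:proof-single}.
\end{proofsketch}

\section{Conclusions and Future Directions}
When only allocations are observed, learning to bid for $M$ units in $T$ pay-as-bid auctions has minimax regret $\widetilde\Theta\bigl(MT^{3/5}+(MT)^{2/3}\bigr)$, in both adversarial and stochastic environments.
The rate is set by the trade-off between the cost of a step in the bid curve and the information that the step provides.

We did not optimize the logarithmic factor in Theorem~\ref{t:upper}, and we do not know whether one is needed.
It would also be useful to know the rate when the auctioneer limits the number of distinct prices in a curve, since Theorems~\ref{t:upper} and~\ref{t:single} describe only the two extremes.
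Another open case is that of valuations that change over time and are seen before bidding, where the benchmark is a map from valuations to curves.

\appendix

\section{Notation}\label{s:notation}

\begin{center}
\begin{tabular}{c|l}
\toprule
$M$, $T$, $\es$ & Number of units, horizon, and target regret per unit and round\\
$v$, $B_t$, $H_t$, $X_t$ & Valuations, submitted curve, thresholds, and allocation\\
\midrule
\multicolumn{2}{c}{Upper bound}\\
\midrule
$w_j$, $\cG_j$, $\rho_j$ & Grid step, price grid, and probing probability at level $j$\\
$f=(j,I,p,D)$ & Feature: level, segment, price, and subsequent drop\\
$a_f$, $\lambda_f$ & Entropy weight and log-barrier weight of $f$\\
$N$, $\ell$ & Effective number of arms and logarithmic factor\\
\midrule
\multicolumn{2}{c}{Lower bounds}\\
\midrule
$K$, $w$, $h$ & Number, width, and scale of the tents\\
$z_m$, $\alpha_m$ & Tilt and perturbation weight of unit $m$\\
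$\Delta(b)$ & Weighted sum of the steps of $b$ inside the price window\\
\bottomrule
\end{tabular}
\end{center}

\section{Missing Details in the Proof of Theorem~\ref{t:upper}}\label{s:proof-upper}

We first write the utility as a linear function of the features.
We then study the estimators, and finally analyze the regularized updates.

For $m\in[M]$ and $p\in\mathbb R$, define
\[
Y_t(m,p)\ceq\one{\min\{p,v_m\}\ge H_{t,m}}\;,\qquad
g_t(m,p)\ceq(v_m-p)^+\,Y_t(m,p)\;,\qquad
r_t(b)\ceq\frac1M\sum_{m=1}^Mg_t(m,b_m)\;,
\]
with $Y_t(m,\cdot)\ceq0$ for dummy units and for $m=M+1$.
The function $Y_t$ is non-increasing in $m$ and non-decreasing in $p$.
Submitting the capped curve $(\min\{b_m,v_m\})_m$ yields utility $Mr_t(b)$.
Moreover $U_t(b)\le Mr_t(b)$, since a bid above $v_m$ contributes at most zero.
For $p\le p'$ we have
\begin{equation}\label{e:onesided}
g_t(m,p')\ge(v_m-p')^+\,Y_t(m,p)\ge g_t(m,p)-(p'-p)\;.
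\end{equation}

The definition of $\ell\ge4$ ensures that there are at most $\ell$ levels, at most $\ell$ dyadic lengths, and at most $\ell$ values of $D$.
An interval has at most two maximal dyadic subintervals of each length, so $n_C\le\ell$ for every band $C$.
The $j$-segments of a curve partition $[M]$.
Since $\up{\up pj}{j+1}=\up p{j+1}$, this partition becomes coarser as $j$ grows.

For $f=(j,I,p,D)\in\cF$, let
\[
\theta_{t,f}\ceq\frac1M\sum_{m\in I}\bigl(g_t(m,p)-g_t(m,\up p{j+1})\bigr)\quad\text{if }j<J\;,
\qquad
\theta_{t,f}\ceq\frac1M\sum_{m\in I}g_t(m,p)\quad\text{if }j=J\;.
\]
Telescoping over the levels, separately for each unit, gives
\begin{equation}\label{e:linear}
r_t(b)=\langle\theta_t,\phi(b)\rangle\qquad\text{for all }b\in\cB_0\;.
\end{equation}

\begin{lemma}\label{l:weights}
We have $\ln|\cF|\le2\ell$, $\ln T\le3\ell$, and $\sum_{f\in\cF}\lambda_f\le32\ell^4/\e$.
For all $q\in\cQ$, $\sum_fa_fq_f\le3\ell^2$.
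\end{lemma}
\begin{proof}
There are fewer than $2M$ dyadic intervals and at most $4^J$ prices, so $|\cF|\le\ell^2\cdot2M\cdot4^J\le2^{2\ell}$.
From $4^{-J}\le\es\le T^{-1/3}$ we get $\log_2T\le6J\le3\ell$.

Fix the level $j$, the length $|I|$, and the drop $D$; there are at most $\ell^3$ such triples.
The sum of $\lambda_f$ over $I$ and $p$ is at most $32\ell\,2^j/w_j=32\ell/\e$, which gives the third bound.

For the last claim it suffices to take $q=\phi(b)$.
At level $j$ the curve has at most $1/w_j$ bands, hence at most $\ell/w_j$ segments.
A segment ending at $m_1$ has $p-b_{m_1}\le w_j$, so $D\le2(w_j+b_{m_1}-b_{m_1+1})$.
The weights $a_f$ at level $j$ therefore sum to at most $1+2\ell+2\le3\ell$.
\end{proof}

In the next three lemmas we fix a round, condition on the past and on the thresholds, and omit the index $t$.

\begin{lemma}\label{l:unbiased}
Fix $b\in\cB_0$.
In mode $j$, the curve $\tb$ is non-increasing and satisfies $b_m\le\tb_m\le\up{b_m}{j+1}$ for all $m$.
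For each $f\in\Phi(b)$ we have $\E[Z_f\mid b]=\theta_f$ and $|Z_f|\le\lambda_f/4$.
\end{lemma}
\begin{proof}
On a $j$-band of price $p$, the probe is non-increasing and takes values in $\{p,p'\}\subseteq[p,p+w_j]$.
The next band has price at most $p-w_j$, so the probe is at most $p$ there.
This proves the first claim.
It follows that, in every mode, $m\mapsto Y(m,\tb_m)$ is non-increasing, and so
\begin{equation}\label{e:observed}
\one{X\ge m}=Y(m,\tb_m)\qquad\text{for }1\le m\le M+1\;.
\end{equation}

Consider mode $j$ and a band $C$ with pivot $m$.
By \eqref{e:observed},
\[
S_C=g(m,\tb_m)-(v_m-p)^+\,Y(m+1,\tb_{m+1})\;.
\]
The second term does not depend on $\sigma_C$, because this sign affects only $\tb_m$.
Averaging over $\sigma_C$ alone shows that $2\sigma_CS_C$ has mean $g(m,p)-g(m,p')$.
Each $m\in I$ is the pivot with probability $1/(n_C|I|)$, so \eqref{e:Zfine} has mean $\theta_f$.

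For $f=(J,I,p,D)$, the segments of each level $j<J$ that lie in $I$ form a partition of $I$.
Hence \eqref{e:Zcoarse} has mean
\[
\frac1M\sum_{m\in I}\Bigl(g(m,b_m)-\sum_{j<J}\bigl(g(m,\up{b_m}j)-g(m,\up{b_m}{j+1})\bigr)\Bigr)=\frac1M\sum_{m\in I}g(m,p)=\theta_f\;.
\]

Distinguishing the cases $X<m$, $X=m$, and $X>m$ gives
\begin{equation}\label{e:S}
|S_C|\le\one{X=m}+w_j\one{X>m}\le1\;.
\end{equation}
Thus $|Z_f|\le8\ell\,2^j|I|/M=\lambda_f/4$ when $j<J$.
At level $J$, we have $|Z_f|\le2|I|/M$ in mode $*$ and $|Z_f|\le8\ell\,2^i|I|/M$ in mode $i<J$.
Both are at most $\lambda_f/4$.
\end{proof}

For a tuple $f=(j,I,p,D)$ with $I=\{m_0,\dots,m_1\}$, define the non-negative quantities
\begin{align*}
\Gamma_f&\ceq\sum_{m\in I}\bigl(Y(m,p+w_j)-Y(m,p-w_j)\bigr)+Y(m_0,p)-Y(m_1+1,p-D)\;,\\
s_f&\ceq32\,\ell\,2^j\,\frac{|I|}{M^2}\bigl(\Gamma_f+|I|w_j^2\bigr)+2\,\frac{|I|^2}{M^2}\,\one{j=J}\;.
\end{align*}
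They depend on $f$ and on the thresholds, but not on the rest of the curve.

\begin{lemma}\label{l:second}
For all $b\in\cB_0$ and $f\in\Phi(b)$, we have $\E[Z_f^2\mid b]\le s_f$.
\end{lemma}
\begin{proof}
Let $f=(j,I,p,D)$ and $i\le\min\{j,J-1\}$.
Let $Z_{f,i}$ be the sum of $Z_{f'}$ over the level-$i$ features $f'\in\Phi(b)$ whose segment lies in $I$.
It vanishes unless the mode is $i$.
We claim that
\begin{equation}\label{e:claim}
\E[Z_{f,i}^2\mid b]\le32\,\ell\,2^i\,\frac{|I|}{M^2}\bigl(\Gamma_f+|I|w_j^2\bigr)\;.
\end{equation}

Condition on mode $i$.
For $m\in I$, Lemma~\ref{l:unbiased} gives $\tb_m\le p+w_j$ and $\tb_{m+1}\ge b_{m+1}$.
By \eqref{e:observed},
\[
\one{X=m}\le e_m\ceq Y(m,p+w_j)-Y(m+1,b_{m+1})\;.
\]
Since $p-w_j\le b_m\le p$ on $I$ and $b_{m_1+1}\ge p-D$,
\[
\sum_{m\in I}e_m=\sum_{m\in I}\bigl(Y(m,p+w_j)-Y(m,b_m)\bigr)+Y(m_0,b_{m_0})-Y(m_1+1,b_{m_1+1})\le\Gamma_f\;.
\]

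For $m\in I$, let $I'\subseteq I$ and $C$ be the $i$-segment and the $i$-band that contain $m$, and put $\kappa_m\ceq n_C|I'|\le\ell|I|$.
Let $\chi_m$ be the indicator that $m$ is a pivot, which has mean $1/\kappa_m$.
Then $W\ceq\sum_{m\in I}\chi_m\kappa_m$ has mean $|I|$.
Each segment contains at most one pivot, so $W\le\ell|I|$.
By \eqref{e:Zfine} and \eqref{e:S},
\[
|Z_{f,i}|\le\frac2{\rho_iM}\Bigl(\sum_{m\in I}\chi_m\kappa_m\one{X=m}+w_jW\Bigr)\;.
\]
At most one of the events $\{X=m\}$ occurs, so
\[
Z_{f,i}^2\le\frac8{\rho_i^2M^2}\Bigl(\sum_{m\in I}\chi_m\kappa_m^2e_m+w_j^2W^2\Bigr)\;.
\]
Given $b$ and mode $i$, the expression in parentheses has mean at most $\ell|I|\Gamma_f+\ell|I|^2w_j^2$.
Multiplying by the probability $\rho_i=2^{-i-2}$ of the mode proves \eqref{e:claim}.

If $j<J$, then $Z_f=Z_{f,j}$ and we are done.
If $j=J$, then $Z_f=-Z_{f,i}$ in mode $i$, while mode $*$ contributes at most $|I|^2/(\rho_*M^2)\le2|I|^2/M^2$ to the second moment.
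The modes are mutually exclusive and $\sum_{i<J}2^i\le2^J$, which gives the result.
\end{proof}

The next lemma is where the effective number of arms \eqref{e:N} appears.

\begin{lemma}\label{l:sum}
For every realization of the thresholds, $\sum_{f\in\cF}s_f/a_f\le50\,\ell^4N$.
\end{lemma}
\begin{proof}
Fix a level $j$, a length $k$, and a drop $D$.
Write $w\ceq w_j$ and $a\ceq k/M+D$.
We sum over all $M/k$ dyadic intervals $I$ of length $k$ and all $1/w$ prices $p\in\cG_j$; including tuples outside $\cF$ can only increase the sum.
Since $Y$ takes values in $\{0,1\}$ and $D$ is a multiple of $w$, telescoping in $p$ or in $I$ gives
\begin{align*}
\sum_{I,p}\sum_{m\in I}\bigl(Y(m,p+w)-Y(m,p-w)\bigr)&\le2M\;,\\
\sum_{I,p}\bigl(Y(m_0,p)-Y(m_1+1,p)\bigr)&\le\frac1w\;,\\
\sum_{I,p}\bigl(Y(m_1+1,p)-Y(m_1+1,p-D)\bigr)&\le\frac Mk\cdot\frac Dw\;.
\end{align*}
The last two bounds add up to $Ma/(kw)$.
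Also $\sum_{I,p}kw^2=Mw\le M$.
Using $a\ge k/M$ and $2^j/w=1/\e$, we obtain
\[
\sum_{I,p}\frac{32\,\ell\,2^jk}{M^2a}\bigl(\Gamma_f+kw^2\bigr)
\le\frac{32\,\ell\,2^jk}{M^2a}\Bigl(3M+\frac{Ma}{kw}\Bigr)
\le32\,\ell\Bigl(3\cdot2^j+\frac1{M\e}\Bigr)\;.
\]
When $j=J$, the last term of $s_f$ adds at most $\sum_{I,p}2k/M=2/w_J=2\cdot2^J$.
We now sum over $j$, $k$, and $D$.
Since $2^J=1/\sqrt\e$ and $\ell\ge4$,
\[
\sum_{f\in\cF}\frac{s_f}{a_f}\le\ell^2\Bigl((192\,\ell+2)\,2^J+\frac{32\,\ell^2}{M\e}\Bigr)\le50\,\ell^4N\;.\qedhere
\]
\end{proof}

We turn to the updates.
For each $f\in\cF$ choose a curve that has the feature $f$, and let $q^\circ\in\cQ$ be the average of the corresponding indicator vectors.
All coordinates of $q^\circ$ are at least $1/|\cF|$.
The function $\psi$ is strictly convex and tends to $+\infty$ when a coordinate tends to zero.
Hence each $q_t$ exists, is unique, and has positive coordinates.

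\begin{lemma}\label{l:ftrl}
For every $y\in\cQ$ with positive coordinates,
\[
\sum_{t=1}^T\langle\htheta_t,y-q_t\rangle\le\psi(y)-\psi(q_1)+\eta\sum_{t=1}^T\sum_{f\in\cF}\frac{q_{t,f}\,\htheta_{t,f}^{\,2}}{a_f}\;.
\]
\end{lemma}
\begin{proof}
Let $\Psi_t(q)\ceq\sum_{s<t}\langle\htheta_s,q\rangle-\psi(q)$, and let $\mathcal D_\psi$ be the Bregman divergence of $\psi$.
First-order optimality of $q_t$ gives $\Psi_t(q_{t+1})\le\Psi_t(q_t)-\mathcal D_\psi(q_{t+1},q_t)$.
Therefore
\[
\Psi_{t+1}(q_{t+1})\le\Psi_t(q_t)+\langle\htheta_t,q_t\rangle+A_t\;,
\qquad
A_t\ceq\langle\htheta_t,q_{t+1}-q_t\rangle-\mathcal D_\psi(q_{t+1},q_t)\;.
\]
Summing over $t$ and using $\Psi_{T+1}(y)\le\Psi_{T+1}(q_{T+1})$ bounds the left-hand side of the lemma by $\psi(y)-\psi(q_1)+\sum_tA_t$.

Write $q_{t+1,f}=(1+z)q_{t,f}$ with $z>-1$.
The contribution of coordinate $f$ to $A_t$ is
\[
q_{t,f}\htheta_{t,f}\,z-\frac{a_fq_{t,f}}\eta\bigl((1+z)\ln(1+z)-z\bigr)-\lambda_f\bigl(z-\ln(1+z)\bigr)\;,
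\]
and both subtracted terms are non-negative.
If $z\ge1$, then $z-\ln(1+z)\ge z/4$.
Lemma~\ref{l:unbiased} gives $|q_{t,f}\htheta_{t,f}|\le\lambda_f/4$, so the contribution is at most zero.
If $|z|<1$, then $(1+z)\ln(1+z)-z\ge z^2/4$.
Maximizing the resulting quadratic in $z$ bounds the contribution by $\eta\,q_{t,f}\htheta_{t,f}^{\,2}/a_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Fix $b\in\cB$, with zero bids on any dummy units.
Let $b^\circ\ceq(\up{b_m}0)_m\in\cB_0$ and $y\ceq(1-1/T)\phi(b^\circ)+q^\circ/T$.
By \eqref{e:onesided}, \eqref{e:linear}, and $0\le r_t\le1$,
\begin{equation}\label{e:comparator}
\frac{U_t(b)}M\le r_t(b)\le r_t(b^\circ)+\e\le\langle\theta_t,y\rangle+\frac1T+\e\;.
\end{equation}
A $j$-probe raises each bid by at most $w_{j+1}$, and $\rho_jw_{j+1}=\e/2$.
By \eqref{e:onesided} and \eqref{e:linear} again,
\begin{equation}\label{e:learner}
\frac{\E[U_t(B_t)]}M=\E[r_t(\tb_t)]\ge\E\langle\theta_t,q_t\rangle-\frac{J\e}2\;.
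\end{equation}

Given the past and $H_t$, the event $\{f\in\Phi(b_t)\}$ has probability $q_{t,f}$.
By Lemmas~\ref{l:unbiased} and~\ref{l:second}, $\htheta_{t,f}$ then has conditional mean $\theta_{t,f}$, and $q_{t,f}\htheta_{t,f}^{\,2}$ has conditional mean at most $s_f$.
Lemmas~\ref{l:sum} and~\ref{l:ftrl} give
\[
\E\Bigl[\sum_{t=1}^T\langle\theta_t,y-q_t\rangle\Bigr]\le\psi(y)-\psi(q_1)+50\,\eta\,\ell^4NT\;.
\]
Since $1/(T|\cF|)\le y_f\le1$, Lemma~\ref{l:weights} yields $\psi(y)\le\ln(T|\cF|)\sum_f\lambda_f\le160\,\ell^5/\e$.
Using $x\ln(1/x)\le x\ln|\cF|+1/|\cF|$, $a_f\le2$, and the same lemma,
\[
-\psi(q_1)\le\frac1\eta\sum_fa_f\,q_{1,f}\ln\frac1{q_{1,f}}\le\frac{6\ell^3+2}\eta\le\frac{2\ell^4}\eta\;.
\]
We combine these bounds with \eqref{e:comparator}, \eqref{e:learner}, and $\eta=1/\sqrt{NT}$, and take the supremum over $b$:
\[
\frac{R_T}M\le\ell\,T\e+1+\frac{160\,\ell^5}\e+52\,\ell^4\sqrt{NT}\;.
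\]
We have $\es/4\le\e\le\es$.
By \eqref{e:es}, $T\es^2\ge T\es^{5/2}\ge1$ and $MT\es^3\ge1$.
Hence $1\le1/\e\le4T\es$ and
\[
N\le\frac2{\sqrt{\es}}+\frac4{M\es}\le6\,T\es^2\;.
\]
It follows that $R_T=O(\ell^5MT\es)$.
Since $\ell=O(\ln(2MT))$, the theorem follows from \eqref{e:es}.
\end{proof}

We close this appendix with the two complements announced in Section~\ref{s:upper}.

\begin{proposition}\label{p:efficient}
The set $\cQ$ is a linear image of a polytope described by $O(MT^2)$ variables and linear constraints.
Given a point of this polytope with image $q$, one can sample $b\in\cB_0$ with $\E[\phi(b)]=q$ using a number of operations polynomial in $M$ and $T$.
\end{proposition}
\begin{proof}
For $M=1$, use the simplex over $\cG_0$.
Otherwise, consider a dyadic interval $I=\{m_0,\dots,m_1\}$ of length at least two, whose left half ends at $s$.
Attach to it the \emph{bag} of variables $\{b_{m_0},b_s,b_{s+1},b_{m_1},b_{m_1+1}\}$.
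In the binary tree of these intervals, the bags that contain a given variable form a connected subtree.
The bags therefore form a junction tree.

Every constraint $b_s\ge b_{s+1}$ lies within a bag.
A half of $I$ is a $j$-segment exactly when the rounded bids agree at its two endpoints but differ at the two endpoints of $I$.
This condition, the price, and the drop are all determined by the bag of $I$.
Features with segment $[M]$ are determined by the root bag.

Now assign to each bag a distribution over non-increasing assignments from $\cG_0$ (with $b_{M+1}=0$), and require adjacent bags to induce the same law on their shared variables.
By the junction tree theorem \citep[Section~2.5]{wainwright2008}, such families are exactly the bag marginals of distributions on $\cB_0$, and a joint distribution is obtained by sampling the bags conditionally from the root down.
The vector $\E[\phi(b)]$ is linear in these marginals.
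The description has size $O(M\e^{-5})=O(MT^2)$.
\end{proof}

\begin{proposition}\label{p:unknown}
Suppose that the valuations in round $t$ form a hidden vector $V_t\in[0,1]^M$, and that $V_{t,m}$ is revealed only if unit $m$ is won.
Suppose that the pairs $(V_t,H_t)$ satisfy (adv) and that the thresholds satisfy (lip).
Then there is an algorithm with regret $O\bigl((L+1)(MT^{3/5}+(MT)^{2/3})\ln^5(2MT)\bigr)$.
\end{proposition}
\begin{proof}
Run \alg{} without capping the bids, and replace each factor of the form $(v_m-p)^+$ by $V_{t,m}-p$.
The estimators use $V_{t,m}$ only when $X_t\ge m$, so they can be computed.
Put $Y_t(m,p)\ceq\one{p\ge H_{t,m}}$ and $g_t(m,p)\ceq(V_{t,m}-p)Y_t(m,p)$, so that $U_t=Mr_t$.

Lemmas~\ref{l:weights}--\ref{l:ftrl} use only that $Y_t$ is monotone and that these factors are $1$-Lipschitz and at most $1$ in absolute value on $[0,1]$.
They therefore remain valid.
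In place of \eqref{e:onesided}, for $0\le p\le p'\le1$ we have
\[
g_t(m,p)-g_t(m,p')\le(p'-p)+\one{p<H_{t,m}\le p'}\;.
\]
Given the past and the bidder's choices in round $t$, the right-hand side has mean at most $(L+1)(p'-p)$.
Hence \eqref{e:comparator} and \eqref{e:learner} hold in expectation with $\e$ replaced by $(L+1)\e$.
The term $1/T$ becomes $2/T$, because now $|r_t|\le1$.
The rest of the proof is unchanged.
\end{proof}

\section{Proof of Theorem~\ref{t:lower}}\label{s:proof-lower}

The construction depends on a parameter $\gamma\in[T^{-1/2},T^{-1/3}]$.
Set
\[
n\ceq M+1\;,\qquad K\ceq8\lceil T\gamma^2\rceil\;,\qquad w\ceq\frac1{4K}\;,\qquad h\ceq\frac\gamma{128}\;.
\]
Since $T\gamma^2\ge1$ and $T\gamma^3\le1$,
\begin{equation}\label{e:params}
\frac1{64\,T\gamma^2}\le w\le\frac1{32\,T\gamma^2}\;,\qquad h\le\frac w2\le\frac1{64}\;,\qquad 52\,h^2wT\le\frac1{16}\;.
\end{equation}
For $m\in[M]$, define
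\[
z_m\ceq\frac{n-2m}n\in(-1,1)\;,\qquad\alpha_m\ceq\frac{m(n-m)}{n^2}\in\Bigl(0,\frac14\Bigr]\;.
\]
Direct computation gives
\begin{equation}\label{e:identities}
\sum_{i\le m}z_i=\frac{m(M-m)}n\;,\qquad|\alpha_m-\alpha_{m+1}|\le\frac1n\;,\qquad\bar\alpha\ceq\sum_{m=1}^M\alpha_m=\frac{n^2-1}{6n}\ge\frac M6\;.
\end{equation}

\paragraph{The instances.}
Call $[1/4,1/2]$ the \emph{window}.
Let $F_m^0$ be the continuous function on $[0,1]$ that has $F^0_m(0)=0$ and $F^0_m(1)=1$, is affine on $[0,1/4]$ and on $[1/2,1]$, and satisfies
\[
F_m^0(p)=\frac1{3(1-p)}+\frac{z_m}6\qquad\text{on the window}\;.
\]
For $k\in[K]$, let
\[
p_k\ceq\frac14+\Bigl(k-\frac12\Bigr)w\;,\qquad
\Lambda_k(p)\ceq\Bigl(1-\frac{2|p-p_k|}w\Bigr)^+\;,\qquad
F_m^k\ceq F_m^0+h\,\alpha_m\Lambda_k\;.
\]
The tents $\Lambda_k$ are $(2/w)$-Lipschitz and vanish outside the interior of the window.
At most one of them is nonzero at any point.

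Let $k\in\{0,\dots,K\}$.
On the window, the slope of $F_m^0$ lies in $[16/27,4/3]$, and the perturbation changes it by at most $h/(2w)\le1/4$.
Also, $F_m^0-F_{m+1}^0=1/(3n)$ there, and the perturbation changes this difference by at most $h/n$.
Finally, $F_m^k(1/4)\in[5/18,11/18]$ and $F_m^k(1/2)\in[1/2,5/6]$.
Hence, on the window,
\begin{equation}\label{e:slopes}
\text{the slope of $F_m^k$ lies in }\Bigl[\frac13,2\Bigr]\;,\qquad
F_m^k-F_{m+1}^k\ge\frac1{6n}\;,\qquad
\frac16\le F_m^k\le\frac56\;.
\end{equation}
It follows that each $F_m^k$ is a strictly increasing, $3$-Lipschitz distribution function on $[0,1]$, and that $F_1^k\ge\dots\ge F_M^k$.

In instance $k$, draw $\xi_1,\xi_2,\dots$ independently and uniformly from $[0,1]$, and set $H_{t,m}\ceq(F_m^k)^{-1}(\xi_t)$.
These thresholds are non-decreasing in $m$ and satisfy (iid) and (lip) with $L=3$.
They arise in an auction for $M$ units in which the competing bids are $H_{t,1},\dots,H_{t,M}$.
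The expected utility of a curve is $u_k(b)\ceq\sum_m(1-b_m)F_m^k(b_m)$.
We denote by $P_k^b$ the law of its allocation.

For $b\in\cB$, let $\bar b_m$ be the point of the window closest to $b_m$, and define
\[
\delta_m\ceq\bar b_m-\bar b_{m+1}\ge0\quad(m<M)\;,\qquad
\Delta(b)\ceq\sum_{m=1}^{M-1}\alpha_m\delta_m\;,\qquad
\gap(b)\ceq\frac M3-u_0(b)\;.
\]
The next two lemmas show that $\Delta(b)$ governs both the cost of a curve and the information it provides.

\begin{lemma}\label{l:cost}
We have $\max_{b\in\cB}u_0(b)=M/3$, and $\gap(b)\ge n\Delta(b)/12$ for all $b\in\cB$.
\end{lemma}
\begin{proof}
On $[0,1/4]$, the function $p\mapsto(1-p)F_m^0(p)$ is a positive multiple of $p(1-p)$, so it is increasing.
On $[1/2,1]$, $F_m^0$ is at least $1/2$ and has slope at most $1$, so the function is non-increasing.
On the window it equals $1/3+z_m(1-p)/6$.
Using $\sum_mz_m=0$, summation by parts, and \eqref{e:identities},
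\[
u_0(b)\le u_0(\bar b)=\frac M3-\frac16\sum_{m=1}^Mz_m\bar b_m=\frac M3-\frac16\sum_{m=1}^{M-1}\frac{m(M-m)}n\,\delta_m\;.
\]
For $m<M$ we have $M-m\ge(n-m)/2$, so $m(M-m)/n\ge n\alpha_m/2$.
This gives the bound on $\gap(b)$.
Every flat curve in the window attains the value $M/3$.
\end{proof}

\begin{lemma}\label{l:info}
For all $b\in\cB$,
\[
\sum_{k=1}^K\KL\bigl(P_0^b,P_k^b\bigr)\le13\,h^2+\frac{24\,h^2\,n\Delta(b)}{w\,(nw+1)}\;.
\]
\end{lemma}
\begin{proof}
We use the inequality $\KL(P,Q)\le\sum_m(P(m)-Q(m))^2/Q(m)$, where terms with $P(m)=Q(m)$ are omitted \citep[Lemma~2.7]{tsybakov2008}.
We bound the contribution of each allocation $m\in\{0,\dots,M\}$, summed over $k$.

\emph{Extreme allocations.}
We have $P_k^b(0)=1-F_1^k(b_1)$.
This differs from $P_0^b(0)$ for at most one $k$, by at most $h/4$, and only if $b_1$ is in the window.
In that case $P_k^b(0)\ge1/6$ by \eqref{e:slopes}.
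The same argument applies to $P_k^b(M)=F_M^k(b_M)$.
Together, these two allocations contribute at most $2\cdot6h^2/16\le h^2$.

\emph{Intermediate allocations.}
Let $1\le m<M$, so that $P_k^b(m)=F_m^k(b_m)-F_{m+1}^k(b_{m+1})$.
Since $\Lambda_k(b_i)=\Lambda_k(\bar b_i)$ for all $i$,
\[
P_k^b(m)-P_0^b(m)=h\,\alpha_m\bigl(\Lambda_k(\bar b_m)-\Lambda_k(\bar b_{m+1})\bigr)+h\,(\alpha_m-\alpha_{m+1})\,\Lambda_k(\bar b_{m+1})\;.
\]
The first term is nonzero for at most two values of $k$, and the second for at most one.
Therefore
\[
\sum_{k=1}^K\bigl(P_k^b(m)-P_0^b(m)\bigr)^2\le4h^2\alpha_m^2\min\Bigl\{1,\frac{2\delta_m}w\Bigr\}^2+\frac{2h^2}{n^2}\;.
\]
If $P_k^b(m)\ne P_0^b(m)$, then $b_m$ or $b_{m+1}$ is in the window.
By monotonicity, $b_m\ge1/4$ and $b_{m+1}\le1/2$, so $b_m\ge\bar b_m$ and $b_{m+1}\le\bar b_{m+1}$.
Then \eqref{e:slopes} gives
\[
P_k^b(m)\ge F_m^k(\bar b_m)-F_{m+1}^k(\bar b_{m+1})\ge\frac16\Bigl(\delta_m+\frac1n\Bigr)\;.
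\]
Next, for every step size $\delta\ge0$,
\begin{equation}\label{e:exchange}
\frac{\min\{1,2\delta/w\}^2}{\delta+1/n}\le\frac{4\delta}{w\,(w+1/n)}\;.
\end{equation}
For $\delta\le w$, this follows from $\delta/(\delta+1/n)\le w/(w+1/n)$.
For $\delta\ge w$, the left-hand side is at most $1/(w+1/n)$, which suffices.
By \eqref{e:exchange} and $\alpha_m^2\le\alpha_m/4$, allocation $m$ contributes at most
\[
\frac{24\,h^2\alpha_m\delta_m}{w\,(w+1/n)}+\frac{12\,h^2}n\;.
\]
Summing over $m$ and adding the extreme allocations proves the lemma.
\end{proof}

Fix an algorithm.
In instance $k$, let $\Pb_k$ be the law of $(B_1,X_1,\dots,B_T,X_T)$, let $\E_k$ be the corresponding expectation, and let $R^k$ be the regret.
The conditional law of $B_t$ given earlier bids and allocations is the same in all instances.
The chain rule for the Kullback--Leibler divergence and $1/K=4w$ then give
\begin{equation}\label{e:chain}
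\overline\KL\ceq\frac1K\sum_{k=1}^K\KL(\Pb_0,\Pb_k)=4w\sum_{t=1}^T\E_0\Bigl[\sum_{k=1}^K\KL\bigl(P_0^{B_t},P_k^{B_t}\bigr)\Bigr]\;.
\end{equation}

\begin{lemma}\label{l:testing}
If $\overline\KL\le1/8$, then for some $k\in[K]$ the regret in instance $k$ against the flat curve $(p_k,\dots,p_k)$ is at least $MT\gamma/6144$.
\end{lemma}
\begin{proof}
Since $p_k\le1/2$, we have $u_k(p_k,\dots,p_k)\ge M/3+h\bar\alpha/2$.
By Lemma~\ref{l:cost}, every curve satisfies $u_k(b)\le M/3+h\sum_m\alpha_m\Lambda_k(b_m)$.
The regret in question is therefore at least $h\bar\alpha T\,(1/2-\E_k[\Pi_k])$, where
\[
\Pi_k\ceq\frac1{\bar\alpha T}\sum_{t=1}^T\sum_{m=1}^M\alpha_m\Lambda_k(B_{t,m})\in[0,1]\;,
\qquad\sum_{k=1}^K\Pi_k\le1\;.
\]
Pinsker's inequality \citep[Lemma~2.5]{tsybakov2008} gives $\E_k[\Pi_k]\le\E_0[\Pi_k]+\sqrt{\KL(\Pb_0,\Pb_k)/2}$.
By concavity of the square root and $K\ge8$,
\[
\frac1K\sum_{k=1}^K\E_k[\Pi_k]\le\frac1K+\sqrt{\overline\KL/2}\le\frac38\;.
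\]
For some $k$, the regret is thus at least $h\bar\alpha T/8\ge hMT/48=MT\gamma/6144$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Take $\gamma\ceq\es$, which lies in $[T^{-1/2},T^{-1/3}]$.
By Lemma~\ref{l:cost},
\[
R^0=\sum_{t=1}^T\E_0[\gap(B_t)]\ge\frac n{12}\sum_{t=1}^T\E_0[\Delta(B_t)]\;.
\]
Together with Lemma~\ref{l:info} and \eqref{e:chain}, this gives
\[
\overline\KL\le52\,h^2wT+\frac{1152\,h^2R^0}{nw+1}\;.
\]
We claim that $nw+1\ge MT\gamma^3/64$.
If $\gamma=(MT)^{-1/3}$, this holds because $MT\gamma^3=1$.
If $\gamma=T^{-2/5}$, then \eqref{e:params} gives $nw\ge MT^{-1/5}/64=MT\gamma^3/64$.
Substituting this bound, $h=\gamma/128$, and \eqref{e:params}, we find
\[
\overline\KL\le\frac1{16}+\frac{9R^0}{2MT\gamma}\;.
\]
If $R^0\le MT\gamma/72$, then $\overline\KL\le1/8$, and Lemma~\ref{l:testing} provides an instance $k\in[K]$ with $R^k\ge MT\gamma/6144$.
Otherwise the base instance has regret larger than $MT\gamma/72$.
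In both cases, by \eqref{e:es},
\[
\max_{0\le k\le K}R^k\ge\frac{MT\es}{6144}\ge\frac{MT^{3/5}+(MT)^{2/3}}{12288}\;.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:single}}\label{s:proof-single}

For the lower bound, use the instances of Appendix~\ref{s:proof-lower} with $\gamma\ceq T^{-1/3}$.
In these instances a bid of zero wins with probability zero.
We may therefore identify $(p,\kappa)$ with the curve $b=(p,\dots,p,0,\dots,0)$ whose first $\kappa$ entries equal $p$.
Its allocation is the minimum of $\kappa$ and the allocation of the flat curve $b'=(p,\dots,p)$.
Since $\Delta(b')=0$, the data-processing inequality and Lemma~\ref{l:info} give
\[
\sum_{k=1}^K\KL\bigl(P_0^b,P_k^b\bigr)\le\sum_{k=1}^K\KL\bigl(P_0^{b'},P_k^{b'}\bigr)\le13\,h^2\;.
\]
By \eqref{e:chain} and \eqref{e:params}, $\overline\KL\le52\,h^2wT\le1/16$.
Lemma~\ref{l:testing} then yields an instance $k$ in which the regret against the single-price bid $(p_k,M)$ is at least $MT^{2/3}/6144$.

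For the upper bound, we follow the discretization argument of \citet{kleinberg2003}.
At price $p$, the quantity $\kappa=|\{m:v_m\ge p\}|$ is optimal for every realization of the thresholds, and it yields utility
\[
\sum_{m=1}^M(v_m-p)^+\,\one{p\ge H_{t,m}}\in[0,M]\;.
\]
Let $K'\ceq\lceil T^{1/3}\rceil$.
Rounding $p$ up to the grid $\{1/K',2/K',\dots,1\}$ lowers this utility by at most $M/K'$.
On the grid, run a bandit algorithm whose pseudo-regret with $K'$ arms and rewards in $[0,1]$ is $O(\sqrt{K'T})$ \citep{audibert2010}, after dividing the utilities by $M$.
The regret against the best single-price bid is $O\bigl(MT/K'+M\sqrt{K'T}\bigr)=O(MT^{2/3})$.
\hfill$\square$

\end{document}
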